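# A Short Proof that Load Balancing Games Are Worst-Case Congestion Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Why should games in which every player picks a single resource be as inefficient as arbitrary congestion games? Bilò and Vinci proved that they are, whenever the latency functions are closed under scaling. Their result covers approximate pure Nash equilibria and approximate one-round walks of selfish or cooperative players. We give a short proof that treats the three solution concepts, with or without weights, in one argument. We construct no worst-case instance. Instead, we define the multiplier of the smoothness inequality as an infimum over load balancing games, and obtain the inequality by adding one layer of resources. The same argument covers symmetric weighted games. A separate short reduction shows that the equality of the worst cases does not require abscissa scaling.

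## 1 Introduction

In a congestion game [12], each player selects a set of resources and pays their latencies, which grow with the load. Three kinds of decentralized solution are commonly compared with the social optimum. In an *approximate pure Nash equilibrium*, nobody gains much by deviating. In an *approximate one-round walk*, the players arrive one at a time and make nearly greedy, irrevocable choices, with respect to either their own cost (*selfish players*) or the social cost (*cooperative players*).

*Load balancing games* are the congestion games whose strategies are single resources. The main result of Bilò and Vinci [6, Theorems 1–4] is that this restriction improves none of the three worst-case ratios, and that each ratio equals an explicit smoothness bound $\gamma$.

### 1.1 Our Contribution

We prove these four theorems from first principles, under their original hypotheses and for every approximation parameter $\epsilon\ge0$. In each row below, the worst case over load balancing games equals the worst case over all congestion games. As in [6], latencies are semi-convex when players are cooperative.

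| Games | Hypotheses on the latencies | Solutions | Here | In [6] |
|---|---|---|---|---|
| unweighted | ordinate scaling | all three | Thm. 1 | Thms. 3, 4 |
| weighted | both scalings | all three | Thm. 1 | Thms. 1, 2 |
| weighted, symmetric | both scalings; each constant or unbounded | equilibria | Thm. 2 | Thm. 1 |
| weighted | ordinate scaling | all three | Thm. 3 | open |

In the first three rows the common value is $\gamma$. For unweighted walks, the formula for $\gamma$ printed in [6] needs two small corrections, explained in Appendix A. The last row is an addition and is not used for the others. We do not treat the separate results of [6] on identical resources.

### 1.2 Significance

The upper bound $\gamma$ is easy, and the difficulty is its tightness. The proof in [6], the only one we know at this generality, has three stages:

1. It extracts one or two nearly extremal resource types from the definition of $\gamma$, by a case analysis and strong duality.
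2. For each of the four theorems, it builds a layered instance in two phases. Unweighted walks also need a recursive labelling.
3. It evaluates the instances through geometric sums, boundary estimates and limits, in several cases.

We replace these stages by one step in the opposite direction. Suppose that all load balancing games have ratio at most $M$. Among such games with some vacancies for outside players, let $x$ be the infimum of the slack in this bound per unit price of the vacancies. Filling the vacancies with the users of a new layer of resources gives another game of the same kind, which cannot beat the infimum. Written out, this statement is the smoothness inequality with multiplier $x$ and value $M$.

### 1.3 Related Work

The price of anarchy was determined for affine latencies in [2, 9] and for polynomials in [1]. Roughgarden [13] and Bhawalkar, Gairing and Roughgarden [3] proved that smoothness bounds are tight for general latencies, using non-singleton strategies. Linear programming versions appear in [4, 8]. Tight load balancing instances for affine or polynomial latencies are given in [3, 7, 11], and one-round walks are studied in [5, 7, 10].

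Several of our ingredients are borrowed. Lemma 1 is the usual smoothness argument, in the form given in [6]. Layers of rescaled resources joined by two-strategy players come from [3, 6, 7, 11], and iterating Lemma 2 produces instances of that kind. From [6] we also take the rescaling by order of arrival, and the splitting of a load among many light players, both to approximate an integral and to block deviations in symmetric games. Defining a dual variable as an optimal value is a standard device, familiar from shortest-path potentials. Our contribution is to apply it here, so that no extremal instance has to be found or evaluated.

## 2 Definitions and Notation

**Congestion Games.** A game has finitely many players and a finite set $E$ of resources. Player $i$ has a weight $w_i>0$ and a set $\Sigma_i$ of strategies, which are non-empty subsets of $E$. Resource $e$ has a non-decreasing latency $\ell_e:\mathbb R_{>0}\to\mathbb R_{>0}$, extended to $0$ by its limit. The game is *unweighted* if all weights are $1$, *symmetric* if all the sets $\Sigma_i$ coincide, and *load balancing* if all strategies are singletons.

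For a class $\mathcal C$ of latencies, $\mathsf W(\mathcal C)$ and $\mathsf U(\mathcal C)$ are the weighted and the unweighted games with latencies in $\mathcal C$. Their load balancing subclasses are $\mathsf{WLB}(\mathcal C)$ and $\mathsf{ULB}(\mathcal C)$. The symmetric games in $\mathsf{WLB}(\mathcal C)$ form $\mathsf{WSLB}(\mathcal C)$.

**Latency Functions.** Write $\hat f(t)=tf(t)$. A latency $f$ is *semi-convex* if $\hat f$ is convex, and *unbounded* if $f(t)\to\infty$ as $t\to\infty$. The class $\mathcal C$ is closed under *ordinate* (resp. *abscissa*) *scaling* if it contains $af(t)$ (resp. $f(at)$) for all $f\in\mathcal C$ and $a>0$. As in [6], we assume that $\mathcal C$ contains a non-constant function.

**Strategy Profiles and Cost Functions.** In a profile $\sigma$, the congestion $k_e(\sigma)$ is the total weight of the users of $e$. Player $i$ has cost $\sum_{e\in\sigma_i}\ell_e(k_e(\sigma))$, and the social cost is $\mathsf{SUM}(\sigma)=\sum_e\hat\ell_e(k_e(\sigma))$. When comparing $\sigma$ with $\sigma^*$, we write $k_e=k_e(\sigma)$ and $o_e=k_e(\sigma^*)$.

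**Solution Concepts and Quality Metrics.** Fix $\epsilon\ge0$, put $\rho=1+\epsilon$, and fix a metric $\mathsf{EM}\in\{\mathsf{PoA}_\epsilon,\mathsf{CR}^s_\epsilon,\mathsf{CR}^c_\epsilon\}$. These refer to equilibria, selfish walks and cooperative walks. *Whenever $\mathsf{EM}=\mathsf{CR}^c_\epsilon$, all functions in $\mathcal C$ are assumed semi-convex.*

In a profile $\sigma$, player $i$ *sees* a load $t_{i,e}$ on resource $e$. For equilibria, this is the weight of the other players using $e$. For walks, it is the weight of the users of $e$ who arrive before $i$. The *charge* of a resource with latency $f$ to a player of weight $w$ who sees load $t$ is

$$c_f(t,w)=\begin{cases}wf(t+w)&\text{for }\mathsf{PoA}_\epsilon,\ \mathsf{CR}^s_\epsilon,\\ \hat f(t+w)-\hat f(t)&\text{for }\mathsf{CR}^c_\epsilon.\end{cases}$$

By monotonicity of $f$, or convexity of $\hat f$, the ratio $c_f(t,w)/w>0$ is non-decreasing in both $t$ and $w$. We call $\sigma$, with its arrival order in the case of walks, an *outcome* if

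$$\sum_{e\in\sigma_i}c_{\ell_e}(t_{i,e},w_i)\le\rho\sum_{e\in S}c_{\ell_e}(t_{i,e},w_i)\qquad\text{for all }i\text{ and }S\in\Sigma_i.\tag{1}$$

The outcomes are exactly the $\epsilon$-approximate equilibria, or the results of the $\epsilon$-approximate one-round walks. For a class $\mathcal G$ of games, $\mathsf{EM}(\mathcal G)$ is the supremum of $\mathsf{SUM}(\sigma)/\mathsf{SUM}(\sigma^*)$ over all games in $\mathcal G$, outcomes $\sigma$ and profiles $\sigma^*$.

## 3 Weighted and Unweighted Load Balancing Games

We treat two settings together.

- In the *unweighted setting*, games are unweighted, $\mathcal C$ is closed under ordinate scaling, and $K=\mathbb Z_{\ge0}$.
- In the *weighted setting*, $\mathcal C$ is closed under both scalings, and $K=\mathbb R_{\ge0}$.

### 3.1 Preliminary Definitions and Technical Lemmas

For $f\in\mathcal C$ and $k,o\in K$, let

$$A_f(k)=\begin{cases}\hat f(k)&\text{for }\mathsf{PoA}_\epsilon,\ \mathsf{CR}^c_\epsilon,\\ \sum_{h=1}^kf(h)&\text{for }\mathsf{CR}^s_\epsilon\text{, unweighted},\\ \int_0^kf(t)\,dt&\text{for }\mathsf{CR}^s_\epsilon\text{, weighted},\end{cases}\qquad B_f(k,o)=\begin{cases}o\,c_f(k,1)&\text{unweighted},\\ c_f(k,o)&\text{weighted}.\end{cases}$$

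The charges of the users of a resource with latency $f$ and congestion $k$ add up to $A_f(k)$; for cooperative players the sum telescopes. The one exception is that of weighted selfish walks, where they add up to an upper Riemann sum of $A_f(k)$.

Let $\gamma$ be the infimum (possibly $\infty$) of the numbers $M$ for which some $x\ge1$ satisfies the *smoothness inequality*

$$\hat f(k)+x\bigl(\rho B_f(k,o)-A_f(k)\bigr)\le M\hat f(o)\tag{2}$$

for all $f\in\mathcal C$ and $k,o\in K$.

**Lemma 1.** *In either setting, every outcome $\sigma$ and profile $\sigma^*$ of a congestion game satisfy $\mathsf{SUM}(\sigma)\le\gamma\,\mathsf{SUM}(\sigma^*)$.*

*Proof.* Sum (1) over all players, with $S=\sigma^*_i$. Resource $e$ contributes at least $A_{\ell_e}(k_e)$ to the left side. It contributes at most $\rho B_{\ell_e}(k_e,o_e)$ to the right side, by the monotonicity of $c_f(t,w)/w$, since $t_{i,e}\le k_e$ and $w_i\le o_e$ for $e\in\sigma_i^*$. Hence $\sum_e(\rho B_{\ell_e}(k_e,o_e)-A_{\ell_e}(k_e))\ge0$. Summing (2) over the resources now gives $\mathsf{SUM}(\sigma)\le M\,\mathsf{SUM}(\sigma^*)$. ∎

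For the converse, we use games with vacancies.

**Definition.** A *gadget* $G$ consists of:

- a load balancing game of the setting, possibly without players, and an outcome $\sigma$ of it;
- $m\ge0$ *guests*, who are not players of the game and have a common weight $w$ (equal to $1$ in the unweighted setting);
- an assignment $\sigma^*$ of a strategy to each player and of a resource, her *target*, to each guest;
- a *price* $p>0$ such that
$$p\le\rho\,c_{\ell_e}(k_e,w)\qquad\text{for every target }e.\tag{3}$$

Condition (3) says that a guest who is charged $p$ elsewhere need not move to her target. For a fixed number $M$, the *slack* of $G$ is

$$D(G)=M\,\mathsf{SUM}(\sigma^*)-\mathsf{SUM}(\sigma),$$

where the guests are counted in $\sigma^*$ but not in $\sigma$. If $m\ge1$, the *rate* of $G$ is $D(G)/(mp)$.

Multiplying all latencies by $a>0$ multiplies all charges and social costs by $a$. So does multiplying all weights by $a$ and replacing each $\ell_e(t)$ by $\ell_e(t/a)$. Thus a gadget can be rescaled to any price, and in the weighted setting also to any guest weight, without changing its rate.

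**Lemma 2 (Adding a layer).** *Let $G$ be a gadget with $m\ge1$ guests and rate $r$, and let $f\in\mathcal C$ and $k,o\in K$. There are gadgets $G'$ whose number of guests $m'$ and price $p'$ satisfy $m'p'=m\rho B_f(k,o)$, and whose slack is arbitrarily close to*

$$m\bigl(rA_f(k)+M\hat f(o)-\hat f(k)\bigr).$$

*Proof.* Let $n=k$ if $k=0$ or the setting is unweighted. Otherwise let $n$ be any positive integer. Let $a_1,\dots,a_n$ be the charges of $n$ players of weight $k/n$ who share a resource with latency $f$, listed in order of arrival for walks. Their sum is $A_f(k)$ or, for weighted selfish walks, tends to $A_f(k)$ as $n\to\infty$. Build $G'$ as follows.

1. Take disjoint copies $G_1,\dots,G_n$ of $G$. Rescale $G_j$ to guest weight $k/n$ and price $a_j$, so that its slack is $rma_j$.
2. Add resources $e_1,\dots,e_m$ with latency $f$. The $h$-th guest of each copy becomes a player with two strategies: $e_h$, which she uses in $\sigma$, and her target, which she uses in $\sigma^*$. In a walk, the old players arrive first, keeping their order within each copy. The former guests of $G_1$ follow, then those of $G_2$, and so on.
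3. Make each $e_h$ the target of new guests of total weight $o$. Use $o$ guests of weight $w'=1$ in the unweighted setting, and one of weight $w'=o$ in the weighted setting. Put $p'=\rho\,c_f(k,w')$. If $o=0$, there are no guests and $p'$ is arbitrary.

The old players have the same strategies and see the same loads as before. A former guest of $G_j$ is charged $a_j$ and sees the whole congestion of her target, so (3) for $G_j$ is her condition (1). Hence $\sigma$ is an outcome, and $G'$ is a gadget with $m'p'=m\rho B_f(k,o)$.

Each old resource keeps its congestion in both $\sigma$ and $\sigma^*$. Each new one has congestion $k$ in $\sigma$ and $o$ in $\sigma^*$. Therefore

$$D(G')=rm\sum_{j=1}^na_j+m\bigl(M\hat f(o)-\hat f(k)\bigr).\qquad∎$$

### 3.2 Main Theorems

**Theorem 1.** *Let $\mathsf{EM}\in\{\mathsf{PoA}_\epsilon,\mathsf{CR}^s_\epsilon,\mathsf{CR}^c_\epsilon\}$, with all functions in $\mathcal C$ semi-convex in the last case. If $\mathcal C$ is closed under ordinate scaling, then*

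$$\mathsf{EM}(\mathsf{ULB}(\mathcal C))=\mathsf{EM}(\mathsf U(\mathcal C))=\gamma\qquad\text{(unweighted setting)}.$$

*If $\mathcal C$ is also closed under abscissa scaling, then*

$$\mathsf{EM}(\mathsf{WLB}(\mathcal C))=\mathsf{EM}(\mathsf W(\mathcal C))=\gamma\qquad\text{(weighted setting)}.$$

*Proof.* Let $M$ be the value of $\mathsf{EM}$ on the load balancing games of the setting. By Lemma 1 it suffices to show $\gamma\le M$, so assume $M<\infty$.

Every gadget has non-negative slack, because deleting the guests from $\sigma^*$ leaves a profile of the game and does not raise the social cost. Define

$$x=\inf\{\text{rate of }G:\ G\text{ is a gadget with at least one guest}\}.$$

One empty resource with one guest forms a gadget, so $0\le x<\infty$. Every gadget, with or without guests, satisfies $D(G)\ge x\,mp$. Applying this to the gadgets $G'$ of Lemma 2 and dividing by $m$ gives

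$$x\rho B_f(k,o)\le rA_f(k)+M\hat f(o)-\hat f(k)\tag{4}$$

whenever $r$ is the rate of a gadget. Letting $r\to x$ yields (2) for all $f$, $k$ and $o$.

Finally, (2) with $k=1$ and $o=0$ gives $f(1)\le xA_f(1)\le xf(1)$. Thus $x\ge1$, and $\gamma\le M$. ∎

For symmetric games, we take the same infimum over a smaller family of gadgets.

**Theorem 2.** *If $\mathcal C$ is closed under both scalings and its non-constant functions are unbounded, then $\mathsf{PoA}_\epsilon(\mathsf{WSLB}(\mathcal C))=\mathsf{PoA}_\epsilon(\mathsf W(\mathcal C))=\gamma$.*

*Proof.* Let $M=\mathsf{PoA}_\epsilon(\mathsf{WSLB}(\mathcal C))$. As before, we assume $M<\infty$ and show $\gamma\le M$. Call a gadget *symmetric* if its latencies are unbounded, every player may use every resource, and

$$\ell_e(k_e)\le p/w\le\rho\,\ell_e(k_e+w)\qquad\text{for every resource }e.\tag{5}$$

An example is one empty resource with an unbounded latency $f$, one guest of weight $1$, and $p=\rho f(1)$. Symmetric gadgets have non-negative slack, so the infimum $x$ of their rates satisfies $0\le x<\infty$.

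Apply the construction of Lemma 2 to a symmetric gadget $G$, an unbounded $f$, and $k,o>0$. Then open all resources to all players. We claim that, for large $n$, the result $G'$ is a symmetric gadget. Since $a_j=(k/n)f(k)$, the copies are identical, and each satisfies (5) with middle term $f(k)$. In particular, no resource has latency above $f(k)$ in $\sigma$.

*The profile $\sigma$ is an outcome.* Nobody gains by moving to a new resource, where the cost is at least $f(k)$. For an old player, a resource of another copy is no cheaper than the corresponding resource of her own copy. A former guest has cost $f(k)$, so the right half of (5) covers her moves to old resources.

*Condition (5) holds in $G'$.* Its middle term is now $\rho f(k+o)$. So the left half holds everywhere, and the right half holds on the new resources. On a copy of a resource $e$ of $G$, adding weight $o$ produces the latency

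$$\frac{wf(k)}{p}\;\ell_e\Bigl(k_e+\frac{nwo}{k}\Bigr),$$

where $w$, $p$, $\ell_e$ and $k_e$ refer to $G$. This tends to infinity with $n$. As $G$ has finitely many resources, the claim follows.

We therefore obtain (4) again, and hence (2), for unbounded $f$ and $k,o>0$. Explicitly,

$$(1-x)\,kf(k)+x\rho\,of(k+o)\le M\,of(o).$$

Letting $o\to0$ gives $x\ge1$. Letting $k\to0$ and using $f(k+o)\ge f(o)$ gives $x\rho\le M$. These two facts imply the same inequality in the remaining cases, where $k=0$, $o=0$, or $f$ is constant. Thus $\gamma\le M$. ∎

### 3.3 Application to Polynomial Latency Functions

Lower bounds for load balancing games now follow by substitution in (2). Take $f(t)=t$ and $\epsilon=0$. For unweighted equilibria, $(k,o)=(1,1)$ and $(2,1)$ give $1+x\le M$ and $4-x\le M$. This is the bound $M\ge5/2$ of [7].

In the weighted setting, take $f(t)=t^d$, $o=1$, and $k$ with $\rho B_f(k,1)=A_f(k)$. Then $M\ge k^{d+1}$. For exact selfish walks and $d=1$, we get $k=1+\sqrt3$ and $M\ge4+2\sqrt3$, which matches the upper bound of [10].

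## 4 The Case of Ordinate Scaling Alone

Bilò and Vinci ask whether weighted games need abscissa scaling [6, Section 1.2]. For the equality of the worst-case ratios, they do not. The reduction below preserves the set of weights, though not the number of players. Its lists of quotients are those of the D'Hondt apportionment method.

**Theorem 3.** *Let $\mathcal C$ be closed under ordinate scaling, with all its functions semi-convex if $\mathsf{EM}=\mathsf{CR}^c_\epsilon$. Then $\mathsf{EM}(\mathsf{WLB}(\mathcal C))=\mathsf{EM}(\mathsf W(\mathcal C))$.*

*Proof.* Fix a game in $\mathsf W(\mathcal C)$, an outcome $\sigma$ and a profile $\sigma^*$. Put $c_{i,e}=c_{\ell_e}(t_{i,e},w_i)$, $q=|E|$ and $R=\rho\max_{i,e,e'}c_{i,e'}/c_{i,e}$.

For each player $i$, form two lists, each sorted by non-increasing value. The first contains the pairs $(e,j)\in\sigma_i\times\mathbb Z_{>0}$, with values $c_{i,e}/j$. The second contains the pairs $(e',j')\in\sigma_i^*\times\mathbb Z_{>0}$, with values $\rho c_{i,e'}/j'$. If the $s$-th pair of the first list has value $v$, then (1) gives

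$$s\le\sum_{e\in\sigma_i}\Bigl\lfloor\frac{c_{i,e}}v\Bigr\rfloor\le\sum_{e'\in\sigma^*_i}\frac{\rho c_{i,e'}}v\le q+\sum_{e'\in\sigma^*_i}\Bigl\lfloor\frac{\rho c_{i,e'}}v\Bigr\rfloor.$$

The last sum counts the pairs of value at least $v$ in the second list. For $s>q$, match the $s$-th pair $(e,j)$ of the first list with the $(s-q)$-th pair $(e',j')$ of the second. Then

$$c_{i,e}/j\le\rho\,c_{i,e'}/j',\tag{6}$$

and so $j'\le Rj$. Since $s\ge j$, every pair of the first list with $j>q$ is matched.

Build a load balancing game with resources $(e,j)\in E\times\{1,\dots,n\}$, of latency $\ell_e/j$. On $(e,j)$ place a clone, of weight $w_i$, of every player $i$ with $e\in\sigma_i$. If $q<j\le n/R$, the clone may also use the pair matched with $(e,j)$ in the lists of $i$. Otherwise she has no alternative. In a walk, clones arrive in the order of their originals.

A clone of $i$ sees load $t_{i,e}$ on her own resource $(e,j)$, and at least $t_{i,e'}$ on any $(e',j')$. By (6), this placement is an outcome. Its social cost is $H_n\mathsf{SUM}(\sigma)$, where $H_n=\sum_{j\le n}1/j$.

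Now send every clone with $q<j\le n/R$ to her matched pair. As the matchings are injective, $(e,j)$ has congestion at most $o_e$ if $q<j\le n/R$, and at most $k_e+o_e$ otherwise. The indices of the latter kind satisfy $\sum1/j\le q+R$. So the new social cost is at most

$$H_n\mathsf{SUM}(\sigma^*)+(q+R)\sum_e\hat\ell_e(k_e+o_e).$$

Since $H_n\to\infty$, we obtain $\mathsf{EM}(\mathsf{WLB}(\mathcal C))\ge\mathsf{SUM}(\sigma)/\mathsf{SUM}(\sigma^*)$. ∎

## 5 Open Problems and Research Directions

The question of [6] on one-round walks in weighted symmetric load balancing games is not settled here. The proof of Theorem 2 does not carry over, because the old players would find the new resources empty. We also do not know whether Theorem 3 has a symmetric analogue for equilibria.

## Appendix A. Connection with the Formulas of Bilò and Vinci

In [6], the bound is written as

$$\inf_{x\ge1}\ \sup_{f,k,o}\ \frac{\hat f(k)+x\beta}{\hat f(o)},\qquad\beta=\rho B_f(k,o)-A_f(k),$$

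where $o>0$, and also $k>0$ in the weighted setting. This is our $\gamma$ with the boundary cases of (2) omitted.

**Weighted games.** The omitted cases follow from the others. For $o=0$, drop the term $B_f\ge0$ and let $o\to0$. For $k=0$, use $B_f(k,o)\ge B_f(0,o)$ and let $k\to0$. The two bounds agree.

**Unweighted equilibria and cooperative walks.** The case $o=0$ says only that $x\ge1$, so the bounds agree again. For cooperative walks, the displayed definition of $\beta_{\mathsf U}$ in [6] lacks the factor $o$ of $B_f$. This is a misprint, as the factor appears in the derivation in their appendix.

**Unweighted selfish walks.** Here the case $o=0$ must be kept, since otherwise the formula is not an upper bound. Let $\rho=9$, and let $\mathcal C$ consist of the positive multiples of $f(t)=\min\{t,2\}$. We have $\hat f(k)-A_f(k)\le1$, $\rho B_f(k,o)\le18o$ and $\hat f(o)\ge o$. Taking $x=1$ shows that the formula restricted to $o\ge1$ is at most $19$.

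Now fill three resources of latencies $f$, $2f$ and $18f$, in this order, with two players each. On arrival, the six players pay $1,2,2,4,18,36$. Give each of the first four a private alternative costing one ninth of her payment. Allow the fifth player to use the first resource, and the sixth to use the second. This is an outcome of social cost $84$, while the profile of alternatives costs $4$. The ratio is $21>19$.

**Conventions.** The model of [6] allows zero weights and requires at least two players. Neither affects the ratios. Players of weight zero can be deleted. A one-player game can be replaced by two disjoint copies, with the strategies of both open to both players in the symmetric case.
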